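\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ecodim}{ecodim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fitt}{Fitt}
\newcommand{\m}{\mathfrak m}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}

\title{Sharper Bounds for Heights of Ideals of Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

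\begin{abstract}
We strengthen the main height inequality of Eisenbud, Huneke and Ulrich
for the minors of a matrix of given rank. The new bounds are best possible
over regular local rings when the cokernel has small analytic spread, and
over isolated singularities for all sizes and ranks. We also prove the bound
that they conjectured for symmetric matrices.
\end{abstract}

\maketitle

\section*{Introduction}

How large can the codimension of a nonempty degeneracy locus be? Eagon and
Northcott \cite{EN} answered this for maps of vector bundles of maximal
generic rank. Bruns \cite{B} found the answer for any generic rank, provided
singular varieties are allowed. On a nonsingular variety Faltings \cite{F}
obtained a better estimate for the first degeneracy locus, and Eisenbud,
Huneke and Ulrich \cite[Theorem 3.1]{EHU} treated all the loci. Their theorem
is the strongest general result on the question known to us. (The later
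bounds of Flenner and Ulrich \cite{FU} concern maps between modules, under
positivity hypotheses.) In this paper we improve it, and in a wide range we
determine the exact answer.

Let $R$ be a Noetherian local ring and let $\varphi\colon R^m\to R^n$ be a
matrix of rank $r$ with cokernel $M$. Fix $1\le i\le r$ such that the ideal
$I_i=I_i(\varphi)$ of $i\times i$ minors is proper. Suppose for the moment
that $m\ge n$. A matrix with $r$ generic rows and $n-r$ zero rows has
$\hgt I_i=(r-i+1)(m-i+1)$. Bruns' bound exceeds this value by
\[
(r-i+1)(n-r).
\]
For regular $R$, the best bound in terms of $m,n,r,i$ given by
\cite[Corollary 3.6]{EHU} exceeds it by
\[
\bigl(i-1-(m-n)\bigr)_+,\qquad\text{where } x_+=\max\{x,0\}.
\]
Our first result lowers both corrections. Unless stated otherwise, $R$ is
regular in the rest of the introduction.

\begin{mainthm}\label{A}
If $m\ge n$, then
\[
\hgt I_i\le (r-i+1)(m-i+1)+\min\Bigl\{n-r,\ \bigl(i-1-(r-i+1)(m-n)\bigr)_+\Bigr\}.
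\]
\end{mainthm}

\noindent This is a special case of Corollary \ref{cor:shape}.

Thus $(r-i+1)(m-i+1)$ is the exact maximum whenever $(r-i+1)(m-n)\ge i-1$.
This includes all nonsquare matrices with $i\le r/2+1$. For $i<r$ the theorem
is strictly stronger than both earlier bounds, unless one of the two earlier
corrections is already zero, or $m=n$ and $i-1\le n-r$. For $i=r$ it is the
minimum of the earlier bounds.

The finer statements involve the analytic spread $\ell$ of $M$, which
satisfies $n-r\le\ell\le n$. We no longer assume that $m\ge n$.

\begin{mainthm}\label{B}
{\rm (a)} If $\ell\le n-i+1$, then
\[
\hgt I_i\le (\ell-n+r)\,\ell+(n-\ell-i+1)(m-i+1),
\]
and equality occurs for every possible value of $m,n,r,i,\ell$ in this range.

{\rm (b)} If $\ell\ge n-i+1$, then $\hgt I_i\le (r-i)(n-i+1)+\ell$.
\end{mainthm}

\noindent See Corollary \ref{cor:spread} and Example \ref{ex:regular}.

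For $\ell>n-r$ the bound of \cite{EHU} is $(r-i)(\max\{m,n\}-i+1)+\ell$.
Part (b) removes the number of columns from this formula. Part (a) gains even
for square matrices, by up to $\lfloor (r-i)^2/4\rfloor$. Eliminating $\ell$
gives the following sharpening of \cite[Theorem B]{EHU}.

\begin{maincor}\label{C}
If $M$ is not the direct sum of a free module and a torsion module, then
\[
\hgt I_i\le\max\bigl\{(r-i)(m-i+1)+n-r+1,\ \ (r-i)(n-i+1)+n\bigr\}.
\]
\end{maincor}

\noindent This is also part of Corollary \ref{cor:spread}. The first term is
attained, so it is the exact maximum when $(r-i)(m-n)\ge r-1$.

Applied to the syzygies of an ideal, our estimates give:

\begin{maincor}\label{D}
Let $J$ be a proper ideal of height $g$ and analytic spread $\ell$, and let
$g\le j<\ell$. The locus where $J$ requires more than $j$ generators has
codimension at most $\ell+j^2-(g-1)^2$.
\end{maincor}

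\noindent This is Corollary \ref{cor:ideals}. For $j=g$ it is Huneke's bound
$\ell+2g-1$ \cite{Hu}. For $j=g+1$ it gives $\ell+4g$ in place of the bound
$2\ell+3g-1$ of \cite{EHU}. In general the coefficient of $\ell$, which is
$j-g+1$ in \cite[Corollary 3.10]{EHU}, becomes $1$.

Like its predecessor, our main theorem concerns the image $\bar\varphi$ of
$\varphi$ over an arbitrary factor ring of $R$. Let $\bar r\ge i$ be the rank
of $\bar\varphi$, and put $\delta=r-\bar r$, $u=\bar r-i+1$ and $p=\ell-n+r$.

\begin{mainthm}\label{E}
{\rm (a)} If $\ell\le n-i+1$, then
\[
\hgt I_i(\bar\varphi)\le\max_{(p-\delta)_+\le w\le\min\{p,u\}}
\bigl\{w(\ell+\delta)+(u-w)(m-i+1+\delta-p+w)\bigr\}.
\]

{\rm (b)} Let $m\ge n$, and assume only that $R$ is equidimensional,
universally catenary and regular on the punctured spectrum, and that $M$ has
a rank. Then
\[
\hgt I_i(\bar\varphi)\le u(m-i+1+\delta)+n-r.
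\]
Each bound is attained, in its class of rings, for all possible values of the
parameters.
\end{mainthm}

\noindent The inequalities are special cases of Theorem \ref{thm:main}, and
the examples are in Section 4. Theorem \ref{thm:main} has the same hypotheses
as \cite[Theorem 3.1]{EHU} and implies it (Remark \ref{rem:compare}). In
Section 5 we prove the conjecture on symmetric matrices posed in
\cite[Problem 1]{EHU}, by carrying a topological argument of Lazarsfeld,
Ilic--Landsberg and Graham over to local rings.

\medskip

Here is the idea behind the main theorem. From \cite{F} and \cite{EHU} we take
the use of the analytic spread together with Serre's dimension inequality.
Instead of selecting rows of $\varphi$, we pair limits of relations among the
rows with limits of columns along a given subvariety. Where this pairing has
rank $w$, the rank of $\varphi$ has dropped by at least $w$. The condition is
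open, so it holds at the generic point of a component of a fiber product, and
the dimension count involves only the analytic spread at that point. This
gives Theorem \ref{B}(b). For Theorem \ref{E}(a) we enlarge $w$ until it is
maximal or equal to $p$. In both cases $\ell$ rows of $\varphi$ become
redundant, and we apply Bruns' theorem to the others.

\medskip

Two questions remain open.

\medskip
\noindent{\bf Problem 1:} Is the correction term in Theorem \ref{A} ever
needed when $i<r$? Example \ref{ex:null} shows that it is needed for $i=r$.

\medskip
\noindent{\bf Problem 2:} What is the exact maximum in Theorem \ref{B} when
$\ell>n-i+1$?

\section{Basic Facts}

In Sections 1--3, $(R,\m)$ is an equidimensional universally catenary
Noetherian local ring of dimension $d$. We write $X=\Spec R$, and $K$ is an
algebraic closure of $R/\m$. The \emph{rank} of a matrix is the largest size
of a nonzero minor. We fix an $n\times m$ matrix $\varphi$ of rank $r$ whose
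cokernel $M$ \emph{has a rank}, that is, becomes free over the total ring of
quotients. The rank of $M$ is then $e=n-r$. For a prime $Q$ let $\varphi(Q)$
be the image of $\varphi$ over the residue field $\kappa(Q)$, and let
$\rho(Q)$ be its rank. Thus $\rho(Q)=r$ if $Q$ is minimal.

The embedding codimension of a Noetherian local ring is its embedding
dimension minus its dimension. It does not increase under localization
\cite{Le}. We use the following two height theorems.

\begin{theorem}[{\cite[Corollary 1]{B}}]\label{thm:bruns}
Let $\psi$ be an $a\times b$ matrix over a Noetherian ring with
$I_{s+1}(\psi)=0$, and let $1\le i\le s\le\min\{a,b\}$. Every minimal prime of
$I_i(\psi)$ has height at most $(s-i+1)(a+b-s-i+1)$.
\end{theorem}

\begin{theorem}[{\cite[Chapter V, Theorem 3]{S}}]\label{thm:serre}
If the sum of two ideals $\mathfrak a,\mathfrak b$ of a Noetherian local ring
$S$ is primary to the maximal ideal, then
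$\dim S/\mathfrak a+\dim S/\mathfrak b\le\dim S+\ecodim S$.
\end{theorem}

Serre proves this for regular rings. The general case follows by writing
$\hat S$ as a quotient of a regular local ring of dimension
$\dim S+\ecodim S$.

By a \emph{family} we mean an irreducible $X$-scheme $W$ of finite type whose
closed fiber is nonempty. Its \emph{center} is the prime $Q$ below its generic
point. Closed subsets carry the reduced structure, and $W_Q$ denotes the fiber
over $Q$. The dimension formula \cite[Theorem 15.6]{Ma} gives
\begin{equation}\label{eq:dim}
\dim W=\dim R/Q+\dim W_Q,\qquad \operatorname{codim}(W',W)=\dim W-\dim W'
\end{equation}
for every closed subfamily $W'\subset W$. Define
\[
\lambda(W)=\dim W-\max_{Q'\in X}\dim W_{Q'}.
\]
By \eqref{eq:dim}, the center $Q'$ of a closed subfamily $W'\subset W$ satisfies
\begin{equation}\label{eq:lambda}
\dim R/Q'\ge\lambda(W)-\operatorname{codim}(W',W).
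\end{equation}

A \emph{cone} over a Noetherian scheme $B$ is a closed subset of $\A^n_B$
whose geometric fibers are nonempty and stable under multiplication by
scalars. The fiber dimension of a cone is upper semicontinuous on $B$, because
its projectivization is proper over $B$.

The Rees algebra of $M$ is its symmetric algebra modulo $R$-torsion. Its
spectrum is a cone $Y\subset\A^n_X$, whose points we write as row vectors $t$.
The components of $Y$ are the closures of the $e$-dimensional spaces
$\{t\mid t\varphi(Q)=0\}$, for $Q$ a minimal prime of $R$. They are families
of dimension $d+e$, and $t\varphi=0$ on all of $Y$. By definition the analytic
spread $\ell(M_Q)$ is $\dim Y_Q$. Put $\ell=\ell(M)$ and $p=\ell-e$. For every
prime $Q$ we have
\begin{equation}\label{eq:spread}
e\le\ell(M_Q)\le\min\{\ell,\ n-\rho(Q)\}.
\end{equation}

\begin{lemma}\label{lem:product}
Let $W$ be a family, let $W'$ be an irreducible component of $W\times_XY$ that
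meets the closed fiber, and let $Q$ be the center of $W'$. Then
\begin{enumerate}
\item $\dim R/Q\ge\lambda(W)-(\ell(M_Q)-e)-\ecodim R_Q$;
\item $\lambda(W')\ge\lambda(W)-p-\ecodim R_Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each prime $Q'$ we have $\dim W'_{Q'}\le\dim W_{Q'}+\ell(M_{Q'})$. By
\eqref{eq:dim} and \eqref{eq:spread} it therefore suffices to prove that
\[
\dim W'\ge\dim W+e-\ecodim R_Q.
\]
Replace $W$ by an affine neighborhood of the image of a point of $W'_\m$.
This changes neither $\dim W$ nor $\dim W'$, so we may assume that $W$ is
closed in some $\A^a_X$.

Let $S$ be the local ring of $\A^{a+n}_X$ at the generic point of $W'$. It is
flat over $R_Q$ with regular closed fiber, so $\ecodim S\le\ecodim R_Q$. Let
$\mathfrak a,\mathfrak b\subset S$ define $W\times\A^n$ and $\A^a\times Y$.
Their sum is primary to the maximal ideal. By \eqref{eq:dim}, the dimensions
of $S$, $S/\mathfrak a$ and $S/\mathfrak b$ are obtained by subtracting
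$\dim W'$ from
\[
d+a+n,\qquad \dim W+n,\qquad d+e+a,
\]
respectively. Theorem \ref{thm:serre} now gives the inequality.
\end{proof}

\section{Pairing Row Relations with Columns}

Fix a prime $P$ and write $\rho=\rho(P)$. In this section we construct
families over $V(P)$ on which the rank of $\varphi$ drops and $\ell$ of its
rows can be discarded.

Let $E\subset\kappa(P)^n$ be the column space of $\varphi(P)$. For $w\ge0$
let $\Omega^w$ be the closure of $E^w$ in the space $\A^{nw}_X$ of $n\times w$
matrices $V$. In particular $\Omega^0=V(P)$. (For $w=1$ this is a geometric
counterpart of the perpendicular modules of \cite{EHU2}.) Since $\Omega^w$
contains the zero section over $V(P)$, it is a family with center $P$ and
dimension $\dim R/P+w\rho$. Hence
\begin{equation}\label{eq:omega}
\lambda(\Omega^w)\ge\dim R/P-w(n-\rho).
\end{equation}
The following statements hold over $P$, and therefore on the closures.
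\begin{enumerate}
\item[(i)] The augmented matrix $(\varphi\mid V)$ has rank at most $\rho$ on
$\Omega^w$.
\item[(ii)] Deleting a column maps $\Omega^{w+1}$ to $\Omega^w$, and
multiplying a column by a scalar preserves $\Omega^{w+1}$.
\item[(iii)] The map $(V,y)\mapsto(V\mid\varphi y)$ sends
$\Omega^w\times\A^m$ to $\Omega^{w+1}$.
\end{enumerate}

Let $Y^w$ be the $w$-fold fiber product of $Y$ over $X$. We write its points
as $w\times n$ matrices $T$, so that $T\varphi=0$. If $TV$ is invertible, the
columns of $V$ are independent modulo the column space of $\varphi$. Thus (i)
implies that
\begin{equation}\label{eq:drop}
\rank\varphi\le\rho-w\quad\text{at every point of }\Omega^w\times_XY^w
\text{ where }\det(TV)\ne0.
\end{equation}

A \emph{dual pair of size $w$} is a $K$-point $(V_0,T_0)$ of the closed fiber
of $\Omega^w\times_XY^w$ with $\det(T_0V_0)\neq0$. There is a dual pair of
size $0$, and there is none of size greater than $\rho$. From a dual pair one
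obtains dual pairs of all smaller sizes by deleting suitable rows and columns.

Let $\xi$ be a point of an $X$-scheme. We say that \emph{$\ell$ rows are
redundant near $\xi$} if some submatrix $\varphi'$, consisting of $n-\ell$
rows of $\varphi$, has the same rank as $\varphi$ at every point of a
neighborhood of $\xi$.

\begin{proposition}\label{prop:max}
Let $\xi=(V_0,T_0)$ be a dual pair of the largest possible size $w$. Then
$w\ge\rho+\ell-n$, and $\ell$ rows are redundant near $\xi$ in
$\Omega^w\times_XY^w$.
\end{proposition}

\begin{proof}
By (ii), deleting the last column makes $\Omega^{w+1}$ a cone over
$\Omega^w$. Its generic fiber has dimension $\rho$, so every fiber has
dimension at least $\rho$. Over $\Omega^w\times_XY^w$ consider the cone $C$
with fibers
\[
C_{(V,T)}=\{v\mid (V\mid v)\in\Omega^{w+1},\ Tv=0\}.
\]
Then $\dim C_\xi\ge\rho-w$. If $v$ and $t$ are $K$-points of $C_\xi$ and
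$Y_\m$, then
\[
\begin{pmatrix}T_0\\ t\end{pmatrix}(V_0\mid v)=
\begin{pmatrix}T_0V_0&0\\ tV_0&tv\end{pmatrix}.
\]
The maximality of $w$ forces $tv=0$. The $K$-points of $Y_\m$ span a space of
dimension at least $\ell$, so $C_\xi$ lies in a linear subspace
$H\subset K^n$ of dimension $n-\ell$. This proves that $\rho-w\le n-\ell$.

Choose $n-\ell$ of the coordinates so that the projection $v\mapsto v'$ onto
them is injective on $H$. Let $\varphi'$ consist of the corresponding rows.
The subcone of $C$ defined by $v'=0$ has fiber $\{0\}$ at $\xi$, hence at all
points of a neighborhood of $\xi$. By (iii), every fiber of $C$ contains the
column space of $\varphi$. In this neighborhood the projection is therefore
injective on the column space, and $\rank\varphi'=\rank\varphi$.
\end{proof}

The largest size of a dual pair need not be at most $p$, since the linear span
of $Y_\m$ can have dimension greater than $\ell$. The next result allows us to
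stop at size $p$ in any case.

\begin{proposition}\label{prop:frame}
Let $(V_0,T_0)$ be a dual pair of size $p$. There exist a family $\Theta$ with
center $P$, an $X$-morphism $\Theta\to\Omega^p$, and a $K$-point $\theta$ over
$V_0$, such that
\[
\lambda(\Theta)\ge\dim R/P-p(n-\rho)
\]
and $\ell$ rows are redundant near $(\theta,T_0)$ in $\Theta\times_XY^p$.
\end{proposition}

\begin{proof}
In the Grassmannian of $e$-planes of $\A^n_X$ let $\mathcal G$ be the set of
planes contained in $Y$. It is closed, because its complement is the image of
an open subset of the tautological bundle. The image of the proper map
$\mathcal G\to X$ contains the minimal primes, so this map is surjective.
Hence some irreducible component $\Gamma$ of $\mathcal G\times_X\Omega^p$ maps
onto $\Omega^p$.

Let $\Theta\to\Gamma$ be the bundle of bases of the tautological plane. The
points of $\Theta$ are pairs $(U,V)$, where $U\in Y^e$ is an $e\times n$
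matrix of rank $e$ and $V\in\Omega^p$. The scheme $\Theta$ is irreducible and
maps onto $\Omega^p$. It is thus a family with center $P$, and
\[
\dim\Theta\ge\dim R/P+p\rho+e^2.
\]
We have $UV=0$ over $P$, hence on all of $\Theta$. So each fiber of $\Theta$
over $X$ has dimension at most $e\ell+p(n-e)=e^2+pn$. The estimate for
$\lambda(\Theta)$ follows.

Let $\theta=(U_0,V_0)$ be any $K$-point over $V_0$. Since $U_0V_0=0$ and
$T_0V_0$ is invertible, the $e+p=\ell$ rows of $U_0$ and $T_0$ are linearly
independent. Thus some maximal minor of $\binom UT$ is invertible near
$(\theta,T_0)$. There the equation $\binom UT\varphi=0$ expresses $\ell$ fixed
rows of $\varphi$ in terms of the others.
\end{proof}

Dual pairs of size one give a refinement of \cite[Corollary 3.9.2]{EHU}. The
gain is that the analytic spread and the embedding codimension are computed at
the new prime $Q$, and not at $\m$.

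\begin{corollary}\label{cor:step}
If $\ell>n-\rho(P)$, there is a prime $Q\supset P$ with $\rho(Q)<\rho(P)$ and
\[
\hgt(Q/P)\le r-\rho(P)+\ell(M_Q)+\ecodim R_Q.
\]
\end{corollary}

\begin{proof}
By Proposition \ref{prop:max} there is a dual pair of size one. Let $Q$ be the
center of a component of $\Omega^1\times_XY$ containing it. The function $TV$
is nonzero at the generic point of this component, so $\rho(Q)<\rho$ by
\eqref{eq:drop}. Lemma \ref{lem:product}(1) and \eqref{eq:omega} give
\[
\dim R/P-\dim R/Q\le(n-\rho)+(\ell(M_Q)-e)+\ecodim R_Q,
\]
and $n-e=r$.
\end{proof}

\section{Bounds for Ideals of Minors}

We can now prove the main theorem. Its first two parts cover complementary
ranges of the analytic spread. The third involves neither the analytic spread
nor the singularities of $R$ along $V(I_i(\varphi))$.

\begin{theorem}\label{thm:main}
Let $R$ be an equidimensional universally catenary Noetherian local ring. Let
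$\varphi$ be an $n\times m$ matrix of rank $r$ over $R$ whose cokernel has a
rank and has analytic spread $\ell$. Let $\bar\varphi$ be the image of
$\varphi$ over a factor ring $\bar R=R/I$, let $\bar r$ be its rank, and let
$1\le i\le\bar r$ with $I_i(\bar\varphi)\ne\bar R$. Put
\[
\delta=r-\bar r,\qquad u=\bar r-i+1,\qquad p=\ell-n+r,\qquad
\epsilon=\max_{Q\not\supset I_i(\varphi)}\ecodim R_Q.
\]
Set $\sigma(0)=0$, and $\sigma(w)=(w-1)\epsilon+\ecodim R$ for $w\ge1$. Then
$h=\dim\bar R-\dim\bar R/I_i(\bar\varphi)$, and hence also
$\hgt I_i(\bar\varphi)$, satisfies the following bounds.
\begin{enumerate}
\item If $\ell\le n-i+1$, then
\[
h\le\max_w\bigl\{w(\ell+\delta)+(u-w)(m-i+1+\delta-p+w)+\sigma(w)\bigr\},
\]
where $w$ runs over the integers with $(p-\delta)_+\le w\le\min\{p,u\}$.
\item If $\ell\ge n-i+1$, then
\[
h\le(u-1)(n-i+1+\delta)+\ell+\delta+\sigma(u).
\]
\item In all cases, with $N=\max\{m,n+\epsilon\}$,
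\[
h\le(u-1)(N-i+\delta)+m+n-2i+1.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:compare}
The bound of \cite[Theorem 3.1.1]{EHU} is the larger of
\begin{align*}
b_1&=(\min\{n-\ell,\bar r\}-i+1)\bigl(m-i+1+(n-\ell-\bar r)_+\bigr),\\
b_2&=(u-1)(N-i+1+\delta)+\ell+\delta+\ecodim R.
\end{align*}
Our bound (2) is $b_2$ with $N$ replaced by $n+\epsilon$. In (1), the term for
$w\ge1$ is at most
\[
(w-1)(\ell+\epsilon+\delta)+(u-w)(m-i+1+\delta)+\ell+\delta+\ecodim R\le b_2.
\]
The value $w=0$ occurs only if $\bar r\le n-\ell$, and then its term is $b_1$.
Under the hypotheses of \cite[Theorem 3.1.2]{EHU} one has $\bar r>n-\ell$, as
is shown there. So both parts of that theorem follow from (1) and (2).

Part (3) is more elementary. The localization in its proof is modeled on the
induction step of \cite{EHU}, and could also be combined with their theorem in
place of (1).
\end{remark}

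\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $k=r-i+1=u+\delta$ and $q=n-\ell-i+1=k-p$. Note that
$I_i=I_i(\varphi)\subset\m$.

\smallskip
\emph{Reduction to a prime ideal.} We claim that the three bounds are
nonnegative and nondecreasing as functions of $\bar r$, that is, of $u$ for
$1\le u\le k$. In (1) put $v=u-w$. The conditions on $w$ become $0\le v\le q$
and $0\le w\le p$. The quantity to be maximized becomes $G(v,w)+\sigma(w)$,
where
\begin{equation}\label{eq:G}
G(v,w)=v(m-r+p+2q)+w(e+2p+q)-v^2-vw-w^2.
\end{equation}
This function does not involve $\bar r$, it vanishes at the origin, and both
of its partial derivatives are nonnegative on the rectangle. So its sum with
$\sigma$ has a maximum over $v+w=u$ that is nondecreasing for $u\le p+q$. The
bounds in (2) and (3) equal
\[
u(2k+e-u)-k-e+\ell+\sigma(u)\quad\text{and}\quad(u-1)(N-i+k-u)+m+n-2i+1.
\]
They are nonnegative at $u=1$, and nondecreasing for $u\le k$ because $e\ge0$
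and $N\ge r$. This proves the claim.

Choose a prime $P\supset I$ with $\dim R/P=\dim\bar R$. Then
$h\le\dim R/P-\dim R/(P+I_i)$ and $\rho(P)\le\bar r$. If $\rho(P)<i$ then
$h=0$. Otherwise the claim allows us to replace $I$ by $P$. From now on $I=P$
and $\bar r=\rho(P)$. For any prime $Q\supset P+I_i$ we then have
\[
h\le\dim R/P-\dim R/Q=\hgt(Q/P).
\]

\smallskip
\emph{Proof of} (1). Let $w_0$ be the largest size of a dual pair for $P$, and
put $w=\min\{w_0,p,u\}$. Proposition \ref{prop:max} gives
$w_0\ge\bar r+\ell-n=p-\delta$. Also $u\ge p-\delta$, since $q\ge0$. Thus $w$
lies in the stated range.

Choose a dual pair $(V_0,T_0)$ of size $w$, and let $t_1,\dots,t_w$ be the
rows of $T_0$. If $w=p$, take $\Theta$ and $\theta$ from Proposition
\ref{prop:frame}. Otherwise take $\Theta=\Omega^w$ and $\theta=V_0$. In both
cases $\lambda(\Theta)\ge\dim R/P-w(n-\bar r)$.

Put $W_0=\Theta$. For $1\le j\le w$ choose an irreducible component $W_j$ of
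$W_{j-1}\times_XY$ containing $(\theta,t_1,\dots,t_j)$. Let $Q_j\supset P$ be
the center of $W_j$. Since $n-\bar r+p=\ell+\delta$, Lemma
\ref{lem:product}(2) gives
\begin{equation}\label{eq:cost}
\dim R/Q_j\ge\lambda(W_j)\ge\dim R/P-w(\ell+\delta)-\sum_{\nu=1}^j\ecodim R_{Q_\nu}
\qquad(0\le j\le w).
\end{equation}
Suppose some $Q_j$ contains $I_i$, and take the first such $j$. The sum in
\eqref{eq:cost} is then at most $\sigma(w)$. Hence
$h\le w(\ell+\delta)+\sigma(w)$, which implies (1).

Suppose now that no $Q_j$ contains $I_i$. The sum for $j=w$ is at most
$w\epsilon\le\sigma(w)$. By \eqref{eq:drop} we have
$i\le\rho(Q_w)\le\bar r-w$, so $w<u$. Therefore $w=p$ or $w=w_0$. By
Proposition \ref{prop:frame} or \ref{prop:max}, an $(n-\ell)\times m$
submatrix $\varphi'$ has the same rank as $\varphi$ near $\xi=(\theta,T_0)$.

Over the local domain $\mathcal O_{W_w,\xi}$ the matrix $\varphi'$ has rank at
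most $\bar r-w$, and $I_i(\varphi')$ is proper. Moreover
$\bar r-w\le\min\{m,n-\ell\}$, because $w\ge p-\delta$. By Theorem
\ref{thm:bruns}, a minimal prime of $I_i(\varphi')$ defines a closed subfamily
$W'\subset W_w$ through $\xi$ of codimension at most
\[
(\bar r-w-i+1)(m+n-\ell-\bar r+w-i+1)=(u-w)(m-i+1+\delta-p+w).
\]
The generic point of $W'$ lies in every neighborhood of $\xi$, so
$\rank\varphi=\rank\varphi'<i$ there. The center of $W'$ thus contains
$P+I_i$. Now \eqref{eq:lambda} and \eqref{eq:cost} give (1).

\smallskip
\emph{Proof of} (2). As $\ell>n-i$, Corollary \ref{cor:step} applies to every
prime at which $\varphi$ has rank at least $i$. It produces a chain
$P=P_0\subset\dots\subset P_a$ whose ranks $r_j=\rho(P_j)$ satisfy
\[
\bar r=r_0>\dots>r_{a-1}\ge i>r_a,
\]
and for which
\[
\hgt(P_j/P_{j-1})\le r-r_{j-1}+\ell(M_{P_j})+\ecodim R_{P_j}.
\]
For $j<a$ the right side is at most $n+r-2r_j-1+\epsilon$, by
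\eqref{eq:spread}. These $r_j$ are distinct integers in $[i,\bar r-1]$, and
$n+r-2s-1\ge0$ for $s$ in that interval. So the first $a-1$ steps contribute
at most
\[
\sum_{s=i}^{\bar r-1}(n+r-2s-1+\epsilon)=(u-1)(n-i+\delta+\epsilon).
\]
The last step contributes at most $r-i+\ell+\ecodim R$, and
$r-i=u-1+\delta$. Since $R$ is catenary, the heights add up to $\hgt(P_a/P)$,
and (2) follows.

\smallskip
\emph{Proof of} (3). Let $Q$ be a minimal prime of $P+I_i$. Let $s$ be the
least value of $\rho(P')$ among the primes $P'$ with
$P\subset P'\subsetneq Q$, and choose $P'$ minimal with this value. Then
$i\le s\le\bar r$, and $Q$ is minimal over $P'+I_s$. Theorem \ref{thm:bruns}
over $R/P'$ gives $\hgt(Q/P')\le m+n-2s+1$. We claim that
\[
\hgt(P'/P)\le(\bar r-s)(N-s+\delta).
\]
If $s=\bar r$ then $P'=P$ and this is clear. Otherwise $P'$ is minimal over
$P+I_{s+1}$, and $\ell(M_{P'})\le n-s$ by \eqref{eq:spread}. Thus (1) applies
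over $R_{P'}$ to the minors of size $s+1$ modulo $P$. Every localization of
$R_{P'}$ has embedding codimension at most $\epsilon$. So each term of the
maximum in (1) is at most
\[
w(n-s+\delta+\epsilon)+(\bar r-s-w)(m-s+\delta),
\]
which proves the claim. Adding the two estimates and using $s\ge i$ gives (3).
\end{proof}

In the next two corollaries we keep the notation of Theorem \ref{thm:main}.
If $\epsilon=0$ and $m\ge n$, part (3) reads
\begin{equation}\label{eq:isolated}
h\le u(m-i+1+\delta)+n-r.
\end{equation}
Together with (1), this proves the inequalities of Theorem \ref{E}.

\begin{corollary}\label{cor:shape}
If $R$ is regular and $m\ge n$, then
\[
\hgt I_i(\bar\varphi)\le u(m-i+1+\delta)+\min\bigl\{n-r,\ (i-1-u(m-n))_+\bigr\}.
\]
\end{corollary}

\begin{proof}
If $\ell\le n-i+1$, each term in Theorem \ref{thm:main}(1) is at most
$u(m-i+1+\delta)$. Otherwise part (2) and $\ell\le n$ give the bound
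$u(n-i+1+\delta)+i-1$. Combine these with \eqref{eq:isolated}.
\end{proof}

\begin{corollary}\label{cor:spread}
Let $R$ be regular and put $k=r-i+1$. Then
\[
\hgt I_i(\varphi)\le
\begin{cases}
p\ell+(k-p)(m-i+1)&\text{if }p\le k,\\
(k-1)(n-i+1)+\ell&\text{if }p\ge k.
\end{cases}
\]
If $M$ is not the direct sum of a free module and a torsion module, then
\[
\hgt I_i(\varphi)\le\max\{(k-1)(m-i+1)+e+1,\ (k-1)(n-i+1)+n\}.
\]
\end{corollary}

\begin{proof}
Take $I=0$ in Theorem \ref{thm:main}. Then $\delta=0$, so only $w=p$ occurs in
(1). This gives the first assertion.

Under the additional hypothesis, $M$ modulo torsion is not free. A nonfree
torsionfree module over a regular local ring has analytic spread greater than
its rank (\cite{SUV}; see \cite[Proposition 1.3]{EHU}). So $p\ge1$. The
function $p(p+e)+(k-p)(m-i+1)$ is convex in $p$, so on $[1,k]$ it is bounded
by its value at $1$ or at $k$. The value at $1$ is the first term of the
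maximum. The value at $k$, and the bound for $p\ge k$, are at most the second.
\end{proof}

\begin{corollary}\label{cor:ideals}
Let $J$ be a proper ideal of height $g$ and analytic spread $\ell$ in a
regular local ring. If $g\le j<\ell$, then
$\hgt\Fitt_j(J)\le\ell+j^2-(g-1)^2$.
\end{corollary}

\begin{proof}
Let $\varphi$ be a minimal presentation matrix of $J$, with $n\ge\ell$ rows.
Then $r=n-1$, and $\Fitt_j(J)$ is the proper ideal $I_i(\varphi)$ for
$i=n-j$. Let $P\supset J$ be a prime of height $g$. By Krull's theorem,
$\delta=r-\rho(P)=\mu(J_P)-1\ge g-1$.

If $\delta\ge j$, then $\Fitt_j(J)\subset P$, so its height is at most
$g\le\ell$. Otherwise Theorem \ref{thm:main}(2) applies with $I=P$ and
$u=j-\delta$. It gives
\[
\hgt\Fitt_j(J)\le g+j^2-(\delta+1)^2+\ell+\delta.
\]
The right side is largest for $\delta=g-1$, where it has the asserted value.
\end{proof}

Equality holds for the maximal minors of a generic $(j+1)\times j$ matrix.
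There $g=2$, $\ell=j+1$, and the height is $j(j+1)$.

\section{Extremal Examples}

We now prove the sharpness assertions of the introduction. Let $K$ be an
algebraically closed field, and fix $1\le i\le\bar r\le r\le\min\{m,n\}$. As
before $e=n-r$, $k=r-i+1$, $u=\bar r-i+1$ and $\delta=k-u$. In the first two
examples $\varphi=1_{i-1}\oplus\psi$, where $\psi$ has size
$(n-i+1)\times(m-i+1)$ and rank $k$. Thus $I_i(\varphi)=I_1(\psi)$.

\begin{example}\label{ex:regular}
Let $e\le\ell\le n-i+1$. If $e=0$ assume that $\ell=0$, as is necessary. Put
$p=\ell-e$ and $q=k-p$. Let
\[
\psi=\begin{pmatrix}A&B\\0&C\end{pmatrix},
\]
where $A,B,C$ are generic of sizes $q\times(q+m-r)$, $q\times p$ and
$\ell\times p$. Such matrices form a compression space in the sense of
\cite{EH}. Let $R$ be the regular local ring of this space at the origin. Then
$\ell(M)=\ell$, and equality holds in Theorem \ref{E}(a) for a suitable prime
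$I$.
\end{example}

\begin{proof}
The matrix $\psi$ has rank $q+p=k$, and $I_1(\psi)=\m$. The rows of $A$ are
generically independent, so the vectors of $Y$ are supported in the last
$\ell$ coordinates. Hence $\ell(M)\le\ell$. If $e>0$, any $t\in K^\ell$
annihilates some $\ell\times p$ matrix $C_0$ of rank $p$. Complete $C_0$ to a
point $\psi_0$ of rank $k$. Over the locus of maximal rank $Y$ is the whole
left kernel, so it contains $(0,t)$ over all nonzero multiples of $\psi_0$,
and therefore over the origin. Thus $\ell(M)=\ell$.

Let $0\le v\le q$ and $0\le w\le p$ with $v+w=u$. The conditions
\[
\rank A=v,\qquad\rank C=w,\qquad B(\ker C)\subset\operatorname{im}A
\]
define a vector bundle over an irreducible variety of pairs $(A,C)$. On it
$\psi$ has rank $u$. Its dimension is
\[
v(2q+m-r-v)+w(2p+e-w)+pq-(q-v)(p-w),
\]
which is the number $G(v,w)$ of \eqref{eq:G}. Its closure contains the origin
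and defines a prime $I$ of $R$. Over $R/I$ the matrix $\bar\varphi$ has rank
$\bar r$, and $\hgt I_i(\bar\varphi)=G(v,w)$. Choose $(v,w)$ to maximize $G$.
\end{proof}

For $\delta=0$ we have $I=0$, which gives equality in Theorem \ref{B}(a). The
case $p=1$ attains the first term in Corollary \ref{C}.

\begin{example}\label{ex:segre}
Let $m\ge n$. Let $\alpha=(x_{ab})$ be a generic $k\times(m-i+1)$ matrix. Let
$\beta$ be the $(k+e)\times k$ matrix of multiplication by
$y_0+y_1z+\dots+y_ez^e$ on polynomials of degree less than $k$. The entries of
$\psi=\beta\alpha$ lie in the Segre ring $K[y_jx_{ab}]$. Its localization $R$
at the vertex is regular on the punctured spectrum, and equality holds in
Theorem \ref{E}(b) for a suitable prime $I$.
\end{example}

\begin{proof}
The map $\beta$ is injective whenever $y\ne0$. So $\rank\psi=\rank\alpha$ at
each point of the Segre variety. In particular $\psi$ has rank $k$, and
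$I_1(\psi)$ is $\m$-primary. Let $I$ define the cone over
$\PP^e\times\{[\alpha]\mid\rank\alpha\le u\}$. Then $\bar\varphi$ has rank
$\bar r$, and
\[
\hgt I_i(\bar\varphi)=\dim R/I=e+u(k+m-i+1-u)=u(m-i+1+\delta)+n-r.\qedhere
\]
\end{proof}

\begin{example}\label{ex:null}
Over $K[[x,y,z,t]]$ the alternating matrix
\[
\begin{pmatrix}
0&x^2&z^2&zt+xy\\
-x^2&0&zt-xy&t^2\\
-z^2&xy-zt&0&y^2\\
-zt-xy&-t^2&-y^2&0
\end{pmatrix}
\]
has Pfaffian zero, hence rank $2$. Its ideal $I_2$ contains $x^4,y^4,z^4,t^4$
and has height $4$. This attains Theorem \ref{A} with correction term $1$, and
shows that the bound $3$ asked about in \cite[Problem 4]{EHU} fails. The
underlying geometry is classical: morphisms from $\PP^3$ to the Klein quadric
given by quadrics arise from the null correlation bundle.
\end{example}

\section{The Bound for Symmetric Matrices}

The following statement was conjectured in \cite[Problem 1]{EHU}, and proved
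there over regular rings for $i=1$ and for $i=r=n-1$.

\begin{theorem}\label{thm:sym}
Let $R$ be a Noetherian ring in which $2$ is invertible. Let $\varphi$ be a
symmetric $n\times n$ matrix over $R$ with $I_{r+1}(\varphi)=0$, and let
$1\le i\le r\le n$. Every minimal prime of $I_i(\varphi)$ has height at most
\[
\sum_{s=i}^r(n-s+1)=\binom{n-i+2}2-\binom{n-r+1}2.
\]
\end{theorem}

The analogue for complex projective varieties is due to Graham \cite{G}, who
extended work of Ilic and Landsberg \cite{IL} based on a method of Lazarsfeld
\cite{La}. We follow their strategy of computing the cohomology of the
complement of a family of quadrics. For local rings this requires two theorems
of Gabber on \'etale cohomology. Let $(R,\m)$ be a strictly henselian excellent
normal local domain of dimension $d$ in which $2$ is invertible.
\begin{enumerate}
\item[(G1)] If $W\subset\PP^{n-1}_R$ is an affine open subscheme, then
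$H^j(W,\FF_2)=0$ for $j>d+n-1$. This is the affine Lefschetz theorem
\cite[Expos\'e XV, Th\'eor\`eme 1.1.2]{ILO}, applied at the closed point with
the dimension function $Q\mapsto\dim R/Q$.
\item[(G2)] The local cohomology group $H^j_{\{\m\}}(\Spec R,\FF_2)$ is zero
for $j>2d$, and is $\FF_2$ for $j=2d$ \cite[Expos\'e XVII]{ILO}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
Localize at the given prime. Pass to a complete flat local extension of the
same dimension with algebraically closed residue field, factor out a minimal
prime of maximal dimension, and normalize. We may thus assume that $(R,\m)$ is
a complete normal local domain with algebraically closed residue field, and
that $I_i(\varphi)$ is $\m$-primary. We must bound $d=\dim R$, and may assume
that $d>0$.

First let $i=r$. The matrix $\varphi$ is congruent to the direct sum of an
invertible matrix, of size less than $r$, and a matrix with entries in $\m$.
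Removing the first summand does not change $n-r$. So we may assume that the
entries of $\varphi$ lie in $\m$.

Let $W\subset\PP^{n-1}_R$ be the affine open set where the quadratic form of
$\varphi$ is nonzero. It has a projection $\pi$ to the punctured spectrum $U$.
\'Etale locally on $U$ the form is a sum of $r$ squares of coordinates. Hence
$W$ is, \'etale locally on $U$, a vector bundle over the pullback of
\[
W_0=\PP^{r-1}_{\mathbb Z[1/2]}\setminus V(z_1^2+\dots+z_r^2).
\]
The divisor removed here is smooth over $\mathbb Z[1/2]$. By relative purity
and smooth proper base change, the higher direct images of $\FF_2$ from $W_0$
are locally constant and commute with base change. The space $W_0(\mathbb C)$
is the quotient of the affine quadric $\sum z_j^2=1$ by $\pm1$, so it has the
homotopy type of $\mathbb{RP}^{r-1}$. Therefore $R^j\pi_*\FF_2$ vanishes for
$j\ge r$. For $0\le j<r$ it is locally constant of rank one over $\FF_2$, and
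hence constant.

By (G2), $H^{2d-1}(U,\FF_2)=\FF_2$ and the higher groups vanish. The Leray
spectral sequence gives $H^{2d+r-2}(W,\FF_2)=\FF_2$. Now (G1) yields
$2d+r-2\le d+n-1$, that is, $d\le n-r+1$. This proves the theorem for $i=r$.

If $i<r$, let $P$ be a minimal prime of $I_r(\varphi)$. We have just shown
that $\hgt P\le n-r+1$. Induction on $r-i$, applied over $R/P$, gives
$\dim R/P\le\sum_{s=i}^{r-1}(n-s+1)$. As $d=\hgt P+\dim R/P$, the proof is
complete.
\end{proof}

\end{document}
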